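\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\title[Isomorphic classification of ultradifferentiable classes]
{Isomorphic classification of ultradifferentiable classes by means of analytic partitions of unity}
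\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when two ultradifferentiable classes, quasianalytic or not, are isomorphic as locally convex spaces. For any two connected non-compact real analytic manifolds of the same dimension we construct an isomorphism between their spaces of smooth functions which restricts to an isomorphism on the real analytic functions and on every derivation closed weight matrix class containing them. This completes the isomorphic classification of the spaces of real analytic functions on connected manifolds. For such weight matrices with mixed moderate growth we obtain a complete system of invariants: on connected non-compact manifolds of a fixed dimension, two spaces are isomorphic if and only if the matrices define the same class. The main tool is a partition of unity made of operators which preserve real analyticity.
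\end{abstract}

\keywords{Ultradifferentiable and real analytic functions; weight sequences, functions and matrices; quasianalyticity; isomorphic classification}
\subjclass[2020]{primary 46E10; secondary 26E05, 26E10, 46A13, 46A63}

\maketitle

\section{Introduction}
An ultradifferentiable class is obtained by bounding the derivatives of a smooth function in terms of a weight sequence $M$, a weight function $\omega$ or, more generally, a weight matrix $\cM$; see \cite{Komatsu}, \cite{BMT}, \cite{RS} and the survey \cite{Rainer}. Each weight yields a class of {\itshape Roumieu type} $\cE_{\{\star\}}$ and one of {\itshape Beurling type} $\cE_{(\star)}$. Square brackets stand for either type, the same one throughout a statement.\vspace{6pt}

Much is known about when two of these constructions give the same locally convex space. Bonet, Meise and Melikhov \cite{BMM} compared weight sequences with weight functions, and Rainer and Schindl \cite{RS} compared two matrices. Jim\'enez-Garrido, Sanz and Schindl \cite{JSS} compared a matrix with the matrix of its associated weight functions and expressed the answer through mixed growth indices. For classes with global estimates see \cite{DNV}.

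These results decide whether the identity map is an isomorphism. They do not say whether distinct classes have a different linear topological structure, and they do not compare different domains. So let $X$ and $Y$ be real analytic manifolds, for instance open subsets of Euclidean spaces. We consider the following questions:

\begin{itemize}
\item[$(*)$] How does the locally convex space $\cE_{[\cM]}(X)$ depend on $X$?

\item[$(**)$] When are $\cE_{[\cM]}(X)$ and $\cE_{[\cN]}(Y)$ isomorphic?
\end{itemize}

In two situations these questions reduce to questions on sequence spaces. On a compact manifold one can use eigenfunction expansions, following Seeley \cite{Seeley}. In a non-quasianalytic class one can use partitions of unity, and the method of Valdivia \cite{Valdivia} and Vogt \cite{Vogt} represents the space over a non-compact manifold as a countable power of a sequence space.

For a quasianalytic class on a non-compact manifold neither method is available. In fact, Doma\'nski and Vogt \cite{DV} proved that the space $\cA(U)$ of real analytic functions on an open set $U\subseteq\RR^d$ has no Schauder basis. Doma\'nski and Langenbruch \cite{DL} determined when $\cA(U)$ is isomorphic to a subspace of $\cA(V)$. To our knowledge, the isomorphic classification has remained open even for real analytic functions on plane domains. We refer to \cite{Domanski} for the structure theory of these spaces.\vspace{6pt}

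Our principal result answers $(*)$. If $X$ is any connected non-compact manifold of dimension $d$, then
\begin{equation}\label{introA}
\cA(X)\cong\cA(\RR^d)\qquad\text{and}\qquad\cE_{[\cM]}(X)\cong\cE_{[\cM]}(\RR^d)
\end{equation}
for every derivation closed class containing the real analytic functions. One operator serves for all these classes at once. The manifold may have infinitely many ends or handles, and for $d\ge2$ it may have finitely many components.

We then answer $(**)$ for those classes which also satisfy the mixed moderate growth condition studied in \cite{JSS}. They include all Braun--Meise--Taylor classes containing $\cA$. For connected non-compact manifolds of equal dimension the answer is
\begin{equation}\label{introB}
\cE_{[\cM]}(X)\cong\cE_{[\cN]}(Y)\quad\Longleftrightarrow\quad\cE_{[\cM]}=\cE_{[\cN]}.
\end{equation}
Thus in this range the known criteria for equality are also criteria for isomorphism. We treat different dimensions too, and show that a quasianalytic space determines both the class and the dimension. One case of $(*)$ is left open, namely disconnected manifolds of dimension one; see Remark \ref{limits}.\vspace{6pt}

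The proof of \eqref{introA} rests on a substitute for partitions of unity. Fix an arbitrarily small open set $B\neq\emptyset$ in $X$ and a locally finite cover $(O_n)_n$. We construct operators $A_n$ on the smooth functions which preserve real analyticity and satisfy
$$\supp A_nf\subseteq O_n,\qquad\sum_nA_nf=f,\qquad\text{whenever }f|_B=0.$$
No analytic function other than $0$ vanishes on $B$. The point is that, for arbitrary $f$, the errors in these relations depend continuously on the restriction of $f$ to a neighborhood of $\overline B$. All errors can therefore be collected in a single space of periodic functions, which is easily absorbed.\vspace{6pt}

In Section \ref{sec2} we introduce the weights and the classes, and show that a continuous operator on smooth functions which preserves analyticity acts on all our classes (Proposition \ref{extrapolation}). In Section \ref{sec3} we construct the partitions of unity (Theorem \ref{partition}), and in Section \ref{sec4} we use them to compare manifolds (Theorem \ref{equivalent}). Section \ref{sec5} contains the answers to $(*)$ and $(**)$, Theorems \ref{mainA} and \ref{mainB}, followed by the classical special cases.

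\section{Weights, classes and operators}\label{sec2}
\subsection{General notation}
We write $\NN=\{0,1,2,\dots\}$ and $\TT^d=(\RR/2\pi\ZZ)^d$, and $\BB_r$ is the open Euclidean ball of radius $r$ about $0$. The symbols $\mathcal C$, $\cE$, $\cD$, $\cA$ denote the complex valued functions which are continuous, smooth, smooth with compact support, and real analytic, respectively. Isomorphism of locally convex spaces is denoted by $\cong$. We put $\widehat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$. Positive constants $C,c$ may change from line to line.

A {\itshape manifold} is real analytic, Hausdorff, second countable, without boundary and of pure positive dimension. By Grauert's theorem \cite{Grauert} we may regard each manifold $X$ as an analytic submanifold of some $\RR^\nu$. We fix an open tubular neighborhood $\widetilde X\subseteq\RR^\nu$ with an analytic retraction $p:\widetilde X\to X$. For open $O\subseteq X$ we put $\widetilde O:=p^{-1}(O)$.

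We shall use the cut-off functions of Ehrenpreis and H\"ormander, see \cite[Sect. 1.4]{Hormander}. Fix $\rho\in\cD(\BB_1)$ with $\rho\ge0$ and $\int\rho=1$. Let $\rho_{\delta,n}$ be the $n$-fold convolution power of $(n/\delta)^\nu\rho(n\,\cdot/\delta)$. It is supported in $\BB_\delta$. Putting at most one derivative on each factor gives, with $C_0$ depending only on $\rho$,
\begin{equation}\label{ehrenpreis}
|\partial^\alpha(\chi*\rho_{\delta,n})|\le(C_0n/\delta)^{|\alpha|}\sup|\chi|,\qquad\chi\in\cD(\RR^\nu),\;|\alpha|\le n.
\end{equation}

\subsection{Weight sequences and weight matrices}
Our terminology is that of \cite{RS} and \cite{JSS}. Let $\mathcal{LC}$ be the set of positive log-convex sequences $M$ with $1=M_0\le M_1$ and $M_j^{1/j}\to\infty$. For $M\in\mathcal{LC}$ the sequence $M_j^{1/j}$ is nondecreasing. The associated function $\omega_M(t):=\sup_j\log(t^j/M_j)$ determines $M$ by
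\begin{equation}\label{recover}
M_j=\sup_{t>0}t^je^{-\omega_M(t)},
\end{equation}
see \cite[Prop. 3.2]{Komatsu}. We write $M\preceq N$ if $(M_j/N_j)^{1/j}$ is bounded.

A {\itshape weight matrix} is here a family $\cM=\{M^a:a>0\}\subseteq\mathcal{LC}$ with $M^a\le M^b$ for $a\le b$. The relation $\cM\{\preceq\}\cN$ means $\forall a\,\exists b:M^a\preceq N^b$, and $\cM(\preceq)\cN$ means $\forall b\,\exists a:M^a\preceq N^b$. If $[\preceq]$ holds in both directions, we write $\cM[\approx]\cN$. By $\cM^{\langle d\rangle}$ we denote the matrix of the sequences $((M^a_j)^d)_j$. We need the following conditions:
\begin{align*}
&(\cM_{\{\mathcal C^\omega\}})&&\exists\,a:\;\liminf_{j}(M^a_j/j!)^{1/j}>0,\\
&(\cM_{(\mathcal C^\omega)})&&\forall\,a:\;\lim_{j}(M^a_j/j!)^{1/j}=\infty,\\
&(\cM_{\{\mathrm{dc}\}})&&\forall\,a\;\exists\,b,C\;\forall\,j:\;M^a_{j+1}\le C^{j+1}M^b_j,\\
&(\cM_{\{\mathrm{mg}\}})&&\forall\,a\;\exists\,b,C\;\forall\,j,k:\;M^a_{j+k}\le C^{j+k}M^b_jM^b_k.
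\end{align*}
The conditions $(\cM_{(\mathrm{dc})})$ and $(\cM_{(\mathrm{mg})})$ are obtained by replacing $\forall a\,\exists b$ with $\forall b\,\exists a$. Mixed moderate growth $(\cM_{[\mathrm{mg}]})$ implies derivation closedness $(\cM_{[\mathrm{dc}]})$ and passes to $\cM^{\langle d\rangle}$. By \cite[Prop. 4.1]{JSS}, $(\cM_{\{\mathrm{mg}\}})$ is equivalent to
\begin{equation}\label{mgomega}
\forall\,a\;\exists\,b,H\;\forall\,t>0:\quad2\omega_{M^b}(t)\le\omega_{M^a}(Ht)+H,
\end{equation}
and $(\cM_{(\mathrm{mg})})$ to the same statement with $\forall b\,\exists a$.

\subsection{Ultradifferentiable classes}\label{classes}
For a compact set $K\subseteq\RR^\nu$ with smooth boundary, $\cE_{M,h}(K)$ is the Banach space of smooth functions with finite norm
$$\|f\|_{M,K,h}:=\sup_{\alpha\in\NN^\nu}\sup_K\frac{|\partial^\alpha f|}{h^{|\alpha|}M_{|\alpha|}}.$$
For open $U\subseteq\RR^\nu$ we put
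$$\cE_{\{\cM\}}(U):=\varprojlim_{K\subseteq U}\;\varinjlim_{a,h>0}\cE_{M^a,h}(K),\qquad\cE_{(\cM)}(U):=\varprojlim_{K\subseteq U}\;\varprojlim_{a,h>0}\cE_{M^a,h}(K).$$
One has $\cE_{[\cM]}=\cE_{[\cN]}$ if and only if $\cM[\approx]\cN$, see \cite[Prop. 4.6]{RS}. A single sequence gives the Denjoy--Carleman class $\cE_{[M]}$. In particular $\cE_{\{(j!)_j\}}=\cA$, with its usual topology, and $(\cM_{[\mathcal C^\omega]})$ implies $\cA\subseteq\cE_{[\cM]}$.

For a manifold $X$ we define $\cE_{[\cM]}(X):=\{f:f\circ p\in\cE_{[\cM]}(\widetilde X)\}$, with the induced topology. Under $(\cM_{[\mathcal C^\omega]})$ and $(\cM_{[\mathrm{dc}]})$, Proposition \ref{extrapolation} shows that this space does not depend on the embedding and that composition with analytic maps is continuous.

The class is called {\itshape quasianalytic} if $\cE_{[\cM]}(\RR)\cap\cD(\RR)=\{0\}$. In that case a function of the class on a connected manifold is determined by its values on any non-empty open set. Indeed, otherwise restriction to a segment in a chart gives $g\neq0$ vanishing on an interval, and a suitable product $g(t)g(t_0-t)$ yields a bump function. A non-quasianalytic class contains cut-off functions and partitions of unity.

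\subsection{Operators preserving real analyticity}
The next result allows us to forget about weights until Section \ref{sec5}.

\begin{proposition}\label{extrapolation}
Let $X\subseteq\RR^\nu$ and $Y$ be manifolds and let $R:\cE(X)\to\mathcal C(Y)$ be continuous and linear. Assume that $R(F|_X)\in\cA(Y)$ for every entire function $F$ on $\CC^\nu$. Then $R$ maps $\cE(X)$ continuously into $\cE(Y)$. Moreover, it maps $\cE_{[\cM]}(X)$ continuously into $\cE_{[\cM]}(Y)$ for every $\cM$ with $(\cM_{[\mathcal C^\omega]})$ and $(\cM_{[\mathrm{dc}]})$. In particular $R(\cA(X))\subseteq\cA(Y)$.
\end{proposition}

\begin{proof}
By passing to $g\mapsto R(g|_X)\circ p$ we may assume that $X$ and $Y$ are open subsets of Euclidean spaces. Let $K$ be compact and $V$ open with $K\subseteq V\Subset Y$. There are $m\in\NN$ and a compact $L_0\subseteq X$ with
\begin{equation}\label{finiteorder}
\sup_V|Rf|\le C\max_{|\alpha|\le m}\sup_{L_0}|\partial^\alpha f|.
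\end{equation}
Consider the entire functions $F$ such that $RF|_V$ extends holomorphically to $V+i\BB_{1/n}$ with bound $n$. They form an absolutely convex set, which is closed by Montel's theorem. Every entire function lies in one of these sets. By Baire's theorem there are $\varepsilon,r>0$ such that
\begin{equation}\label{baire}
\sup_{V+i\BB_\varepsilon}|RF|\le C\sup_{|z|\le r}|F(z)|\qquad\text{for all entire }F.
\end{equation}

Let $v_\xi$ be the image of $x\mapsto e^{ix\cdot\xi}$ under $R$. Then $|v_\xi|\le C(1+|\xi|)^m$ on $V$ and $|v_\xi|\le Ce^{r|\xi|}$ on $V+i\BB_\varepsilon$. We apply the two constants theorem to half-discs of a fixed radius in complexified real lines. For $x$ near $K$ and small $y$ this gives
$$|v_\xi(x+iy)|\le C(1+|\xi|)^me^{C|\xi||y|}.$$
Cauchy's inequalities on polydiscs of radius $cj/(j+|\xi|)$ now yield
\begin{equation}\label{vxi}
\sup_K|\partial^\alpha v_\xi|\le C^j(j+|\xi|)^{j+m},\qquad|\alpha|\le j,\;j\ge1.
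\end{equation}

Let $L\subseteq X$ be a compact neighborhood of $L_0$ with smooth boundary and put
$$[f]_n:=\max_{|\alpha|\le n}n^{n-|\alpha|}\sup_L|\partial^\alpha f|.$$
Put $l:=m+\nu+1$ and $n:=j+l$. By \eqref{ehrenpreis} there is a test function $\chi$, supported in the interior of $L$ and equal to $1$ near $L_0$, with $|\partial^\alpha\chi|\le(Cn)^{|\alpha|}$ for $|\alpha|\le n$. Here $C$ is independent of $n$. By the Leibniz rule,
$$(n+|\xi|)^n|\widehat{\chi f}(\xi)|\le C^n[f]_n.$$
On $V$ we have $Rf=R(\chi f)=(2\pi)^{-\nu}\int\widehat{\chi f}(\xi)v_\xi\,d\xi$, by \eqref{finiteorder}. Since $K$ and $j$ are arbitrary, \eqref{vxi} shows that $Rf$ is smooth and that
\begin{equation}\label{universal}
\max_{|\alpha|\le j}\sup_K|\partial^\alpha Rf|\le C^j[f]_{j+l},\qquad j\ge1.
\end{equation}
This proves the first assertion.

The formula $R(\chi f)|_K$ makes sense for all $f\in\cE(L)$, and \eqref{universal} remains true. For $M\in\mathcal{LC}$ we have $M_k\le M_n^{k/n}$ if $k\le n$, and hence
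$$[f]_n\le\max\{n^n,h^nM_n\}\,\|f\|_{M,L,h}.$$
Insert this in \eqref{universal}, where $C$ and $l$ do not depend on $M$ or $h$. The first term of the maximum is controlled by $(\cM_{[\mathcal C^\omega]})$ and the second by $l$ applications of $(\cM_{[\mathrm{dc}]})$. So $R$ induces a bounded map $\cE_{M^a,h}(L)\to\cE_{M^b,h'}(K)$, with quantifiers $\forall a,h\,\exists b,h'$ in the Roumieu case and $\forall b,h'\,\exists a,h$ in the Beurling case.
\end{proof}

We shall add up infinitely many operators, so we must keep their orders under control. For compact $K\subseteq X\subseteq\RR^\nu$ and $0<\gamma\le1$ consider the H\"older norm
$$|f|_{\gamma,K}:=\sup_K|f|+\sup_{x,y\in K,\,x\ne y}\frac{|f(x)-f(y)|}{\min\{1,|x-y|\}^\gamma},$$
which is nondecreasing in $\gamma$. We call a linear map $R:\cE(X)\to\cE(Y)$ {\itshape admissible} if $R(\cA(X))\subseteq\cA(Y)$ and if for each compact $K\subseteq Y$ there is a compact $L\subseteq X$ with
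\begin{equation}\label{holder}
\forall\,\gamma\in(0,1]\;\exists\,\gamma'\in(0,1]\;\exists\,C\;\forall\,f\in\cE(X):\quad|Rf|_{\gamma',K}\le C|f|_{\gamma,L}.
\end{equation}
Admissible operators satisfy the conclusions of Proposition \ref{extrapolation}. By the same proposition, a linear map $\cE(X)\to\mathcal C(Y)$ with \eqref{holder} is admissible as soon as it sends entire functions to analytic ones.

Composition with an analytic map (in particular restriction) and multiplication by an analytic function are admissible. So are sums and composites of admissible operators. Admissibility can be checked on the members of an open cover of $Y$.

\begin{lemma}\label{permanence}
Let $R:\cE(X)\to\cE(Y)$ be admissible.
\begin{itemize}
\item[$(i)$] Let $L\subseteq O\subseteq X$ with $L$ compact and $O$ open, and suppose that $f|_L=0$ implies $Rf=0$. Then there is an admissible $R_O:\cE(O)\to\cE(Y)$ with $Rf=R_O(f|_O)$.

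\item[$(ii)$] Let $P$ be an open subset of a Euclidean space. Then $(\id\otimes R)f(s,y):=R(f(s,\cdot))(y)$ defines an admissible operator $\cE(P\times X)\to\cE(P\times Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Put $R_Of:=R(\varphi f)$, where $\varphi\in\cD(O)$ equals $1$ on $L$. This map satisfies \eqref{holder} and agrees with $R$ on entire functions.

$(ii)$ Let $P_0\subseteq P$ be compact. Condition \eqref{holder} follows from the same condition for $R$ together with
$$|f(s,\cdot)-f(s',\cdot)|_{\gamma/2,L}\le C|s-s'|^{\gamma/2}|f|_{\gamma,P_0\times L},\qquad s,s'\in P_0.$$
If $F$ is entire, then by \eqref{baire} the map $s\mapsto R(F(s,\cdot))\circ p$ is holomorphic with values in the bounded holomorphic functions on $V+i\BB_\varepsilon$. Here $V\Subset\widetilde Y$ is arbitrary. So $(\id\otimes R)F$ is analytic.
\end{proof}

\section{Analytic partitions of unity}\label{sec3}
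\subsection{Cut-off operators}
The idea of letting a cut-off function depend on the frequency comes from analytic microlocal analysis, see \cite[Ch. V]{Treves} and \cite[Sect. 8.4]{Hormander}. We need a version which is exactly additive. For $k\in\NN$ and $z\in\CC^\nu$ put
$$H_k(z):=\prod_{j=1}^\nu\frac{\sin(2^kz_j)}{\pi z_j}\,e^{-2^kz_j^2},\qquad D_0:=H_0,\qquad D_k:=H_k-H_{k-1}\quad(k\ge1).$$
For $|y|\le1$ we have
\begin{equation}\label{Hbound}
|H_k(x+iy)|\le2^{k\nu}\exp\big(2^k((\nu+1)|y|-|x|^2)\big),
\end{equation}
and therefore
\begin{equation}\label{offdiag}
|D_k(x+iy)|\le2^{k\nu+1}e^{-2^{k-2}t^2}\qquad\text{if }0<t\le1,\;|x|\ge t,\;|y|\le\frac{t^2}{4\nu+4}.
\end{equation}
The function $\widehat H_k$ is the indicator function of $[-2^k,2^k]^\nu$ convolved with the centered Gaussian probability density of variance $2^{k+1}$ in each variable. Hence $\sum_kD_k*u=u$ for $u\in\cD(\RR^\nu)$, and
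\begin{equation}\label{Dhat}
\int|\widehat D_k|\le C2^{k\nu},\qquad|\widehat D_k(\xi)|\le Ce^{-c2^k}\quad\text{if }\max_j|\xi_j|\le2^{k-2}.
\end{equation}

Given $\delta>0$, put $C_1:=1+C_0/\delta$ and $n_k:=\max\{1,\lfloor2^{k-2}/(eC_1)\rfloor\}$. For $\chi\in\cD(\RR^\nu)$ we define
$$\chi_k:=\chi*\rho_{\delta,n_k},\qquad S(\chi):=\supp\chi+\overline\BB_\delta,\qquad\Theta_\chi u:=\sum_{k=0}^\infty D_k*(\chi_ku).$$
For fixed $\delta$, the function $\Theta_\chi u$ is linear in $\chi$ and depends only on the values of $u$ on $S(\chi)$.

\begin{lemma}\label{theta}
Let $U\supseteq S(\chi)$ be open.
\begin{itemize}
\item[$(i)$] $\Theta_\chi:\cE(U)\to\cE(\RR^\nu)$ is admissible.
\item[$(ii)$] For every $u\in\cE(U)$ the function $\Theta_\chi u$ is analytic outside $S(\chi)$.
\item[$(iii)$] If $u\in\cD(U)$ and $\chi=1$ on $\supp u+\overline\BB_\delta$, then $\Theta_\chi u=u$.
\end{itemize}
\end{lemma}

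\begin{proof}
$(i)$ The $\chi_k$ are uniformly bounded and uniformly Lipschitz. So the H\"older norms of the $\chi_ku$ on $\RR^\nu$ are at most $C|u|_{\gamma,S(\chi)}$. By \eqref{Dhat} we have $|\int D_k|\le Ce^{-c2^k}$. From $|\sin(2^kt)/t|\le\min\{2^k,1/|t|\}$ we get
$$\int|H_k(x)|\,|x|^\gamma dx\le C(k+1)^\nu2^{-k\gamma/2}.$$
Also $|\nabla D_k|\le C2^{k(\nu+1)}$ on $\RR^\nu$. Consequently
$$|D_k*(\chi_ku)|\le C2^{-k\gamma/3}|u|_{\gamma,S(\chi)},\qquad|\nabla D_k*(\chi_ku)|\le C2^{k(\nu+1)}|u|_{\gamma,S(\chi)}.$$
So the series converges in the H\"older norm of a small exponent $\gamma'$, and \eqref{holder} holds.

Let $F$ be entire, so that $|\partial^\alpha F|\le C\alpha!$ on $S(\chi)$. Integrate by parts $n_k$ times and use \eqref{ehrenpreis}. For large $k$ and $\max_j|\xi_j|\ge2^{k-2}$ this gives
$$|\widehat{\chi_kF}(\xi)|\le C(C_1n_k2^{2-k})^{n_k}\le Ce^{-n_k}.$$
Together with \eqref{Dhat} we obtain $|D_k*(\chi_kF)|\le Ce^{-c2^k}$ on $\RR^\nu$. By \eqref{Hbound} the same entire function is bounded by $Ce^{C2^k}$ on $\RR^\nu+i\overline\BB_1$. The three lines theorem shows that the series converges uniformly on $\RR^\nu+i\BB_\varepsilon$ for some $\varepsilon>0$. Thus $\Theta_\chi F$ is analytic.

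$(ii)$ follows from \eqref{offdiag}, and $(iii)$ holds because $\chi_ku=u$ for all $k$.
\end{proof}

\begin{lemma}\label{gluing}
Let $X$ be a manifold and $K\subseteq X$ compact.
\begin{itemize}
\item[$(i)$] Let $O_1,\dots,O_m$ be open sets covering $K$. There are an open set $O\supseteq K$, a function $\psi\in\cD(\bigcup_jO_j)$ equal to $1$ on $O$, compact sets $L_j\subseteq O_j$ and linear maps $G_j:\cE(O_j)\to\cE(X)$ such that
$$\sum_{j=1}^mG_j(f|_{O_j})=\psi f,\qquad f\in\cE(O_1\cup\dots\cup O_m),$$
and such that $G_j$ is admissible as a map into $\cE(O\cup(X\setminus L_j))$.

\item[$(ii)$] For every open $V\supseteq K$ there is an admissible $E:\cE(V)\to\cE(X)$ which extends by zero every function supported in $K$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Choose $\psi\in\cD(\bigcup_j\widetilde O_j)$ and open sets $K\subseteq U'\Subset U\subseteq\RR^\nu$ with $\psi=1$ on $U$. Choose $\eta\in\cD(U)$ equal to $1$ near $\overline{U'}$, and $\chi^j\in\cD(\widetilde O_j)$ with $\sum_j\chi^j=1$ near $\supp\psi$. If $\delta$ is small enough, then $S(\chi^j)\subseteq\widetilde O_j$ and
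$$\Theta_{\chi^j}(\psi g)=\Theta_{\eta\chi^j}g+\Theta_{(1-\eta)\chi^j}(\psi g),\qquad g\in\cE(\widetilde O_j).$$
We apply Lemma \ref{theta}. The left-hand side satisfies \eqref{holder} and is analytic outside $S(\chi^j)$. For analytic $g$ and small $\delta$, both terms on the right are analytic on $U'$. Put
$$G_jf:=\Theta_{\chi^j}(\psi\cdot(f\circ p))|_X,\qquad O:=U'\cap X,\qquad L_j:=p(S(\chi^j)),$$
and restrict $\psi$ to $X$. For small $\delta$ the sum formula follows from linearity in $\chi$ and Lemma \ref{theta}$(iii)$.

$(ii)$ Apply $(i)$ to a compact neighborhood $K'\subseteq V$ of $K$, with $O_1$ the interior of $K'$ and $O_2:=V\setminus K$. Since $L_1\subseteq K'\subseteq O$, the map $Ef:=G_1(f|_{O_1})$ is admissible into $\cE(X)$. If $\supp f\subseteq K$, then $f|_{O_2}=0$ and so $Ef=\psi f=f$.
\end{proof}

\subsection{Operators relative to a base}
In this subsection $Z$ is a manifold with finitely many components. A {\itshape base} of $Z$ is a relatively compact open set $B\subseteq Z$ which meets every component. We fix a base and put
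$$\cE(Z,B):=\{f\in\cE(Z):f|_B=0\}.$$
The following result is the central step. In its proof the argument of $f$ is moved along a path into $B$ as one leaves the diagonal. This localizes a kernel without multiplying it by a cut-off function.

\begin{proposition}\label{sliding}
Let $X$ be a manifold, $O\subseteq X$ open, $K\subseteq O$ compact, and let $R:\cE(Z)\to\cE(O)$ be admissible. Then there is an admissible $R':\cE(Z)\to\cE(X)$ such that $R'f=Rf$ on $K$ for all $f\in\cE(Z,B)$.
\end{proposition}

\begin{proof}
We may assume $X=\RR^\nu$: replace $O$ by $\widetilde O$ and $Rf$ by $(Rf)\circ p$, and restrict to $X$ at the end. Choose $\delta>0$, $\chi\in\cD(O)$ and an open set $U$ such that $\chi=1$ on $K+\overline\BB_{2\delta}$ and $S(\chi)\subseteq U\Subset O$. By \eqref{holder} there is a compact $L\subseteq Z$ such that $Rf|_U$ depends only on $f|_L$.

Let $z_0\in L$. By the Weierstrass approximation theorem there is a polynomial path $\sigma:[0,1]\to\widetilde Z$ with $\sigma(0)\in B$ and $\sigma(1)=z_0$. With the retraction $p$ of $Z$, the map $(s,z)\mapsto p(\sigma(s)+z-z_0)$ is defined for $s$ near $[0,1]$ and $z\in Z$ near $z_0$. By compactness we obtain open sets $O_1,\dots,O_m$ covering $L$, an open interval $J\supseteq[0,1]$, a number $s_0\in(0,1)$ and analytic maps $\Phi_j:J\times O_j\to Z$ with
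$$\Phi_j(1,z)=z,\qquad\Phi_j([0,s_0]\times O_j)\subseteq B.$$
Lemma \ref{gluing}$(i)$ gives an open $Z'\supseteq L$ and admissible $G_j:\cE(O_j)\to\cE(Z')$ with $\sum_jG_j(f|_{O_j})=f|_{Z'}$. Lemma \ref{permanence}$(i)$ gives an admissible $R_0:\cE(Z')\to\cE(U)$ with $R_0(f|_{Z'})=Rf|_U$. Put
$$(\Sigma f)(s,\cdot):=\sum_{j=1}^mR_0G_j\big(f(\Phi_j(s,\cdot))\big).$$
By Lemma \ref{permanence}$(ii)$ the operator $\Sigma:\cE(Z)\to\cE(J\times U)$ is admissible. We have $\Sigma f(1,\cdot)=Rf|_U$. If $f\in\cE(Z,B)$, then $\Sigma f(s,\cdot)=0$ for $0\le s\le s_0$.

Choose $\lambda>0$ with $e^{-\lambda\delta^2}\le s_0$ and define, for $x\in\RR^\nu$ and $y\in U$,
$$u_x(y):=\Sigma f\big(e^{-\lambda|x-y|^2},y\big),\qquad R'f(x):=(\Theta_\chi u_x)(x).$$
The operator $R'$ is the composite of $\Sigma$, an analytic substitution, $\id\otimes\Theta_\chi$ and the restriction to the diagonal. Hence it is admissible.

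Let $f\in\cE(Z,B)$ and $x\in K$. Then $u_x$ is supported in $x+\overline\BB_\delta$, so $\Theta_\chi u_x=u_x$ by Lemma \ref{theta}$(iii)$. Thus $R'f(x)=u_x(x)=\Sigma f(1,x)=Rf(x)$.
\end{proof}

\begin{theorem}\label{partition}
Let $(O_n)_{n\ge1}$ be a finite or countable, locally finite cover of $Z$ by relatively compact open sets. Then there are admissible operators $A_n:\cE(Z)\to\cE(Z)$ such that
$$\supp A_nf\subseteq O_n\quad\text{and}\quad\sum_nA_nf=f\qquad\text{for all }f\in\cE(Z,B).$$
\end{theorem}

\begin{proof}
Choose compact sets $K_n\subseteq O_n$ which still cover $Z$. We construct the $A_n$ inductively so that, for $f\in\cE(Z,B)$, the support condition holds and $A_1f+\dots+A_nf=f$ on a neighborhood of $K_1\cup\dots\cup K_n$ which is independent of $f$. By local finiteness this suffices.

Suppose that $A_1,\dots,A_{n-1}$ have been found and put $Q:=\id-A_1-\dots-A_{n-1}$. Let $V_0\supseteq K_1\cup\dots\cup K_{n-1}$ be an open set on which $Qf=0$ for all $f\in\cE(Z,B)$; for $n=1$ take $V_0=\emptyset$. Choose open sets $K_n\subseteq O'\Subset O''\Subset O_n$ and put
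$$V_1:=V_0\cup O',\qquad V_2:=Z\setminus\overline{O'}.$$
Let $K\subseteq V_1\cup V_2$ be a compact neighborhood of $K_1\cup\dots\cup K_n\cup(\overline{O_n}\setminus O'')$. Lemma \ref{gluing}$(i)$, applied to $K$ and the cover $V_1,V_2$, yields $O\supseteq K$ and $G_1,G_2$. Apply Proposition \ref{sliding} to $K$ and the admissible operator $Rf:=G_1(Qf|_{V_1})|_O$. This gives $R':\cE(Z)\to\cE(Z)$. Finally put
$$A_nf:=E(R'f|_{O_n}),$$
where $E:\cE(O_n)\to\cE(Z)$ is given by Lemma \ref{gluing}$(ii)$ for the compact set $\overline{O''}$.

Let $f\in\cE(Z,B)$. Since $V_1\cap V_2\subseteq V_0$, there is a smooth function $g$ on $V_1\cup V_2$ with $g=Qf$ on $V_1$ and $g=0$ on $V_2$. The sum formula of Lemma \ref{gluing}$(i)$ gives $Rf=g$ on $O$, and so $R'f=g$ on $K$. In particular $R'f|_{O_n}$ is supported in $\overline{O''}$, and $A_nf$ is its extension by zero. Therefore $A_nf=g$ on $K\cap O_n$, while both functions vanish on $K\setminus O_n$. Hence $A_nf=Qf$ on $K\cap V_1$, which is a neighborhood of $K_1\cup\dots\cup K_n$.
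\end{proof}

The series $\sum_nA_nf$ need not converge if $f\notin\cE(Z,B)$. Series of this kind can be repaired by a Mittag-Leffler procedure.

\begin{lemma}\label{summation}
Let $R_n:\cE(Z)\to\cE(X)$, $n\ge1$, be admissible. Assume that there is a locally finite family of closed sets $F_n\subseteq X$ with $\supp R_nf\subseteq F_n$ for all $f\in\cE(Z,B)$. Then there is an admissible $R:\cE(Z)\to\cE(X)$ with $Rf=\sum_nR_nf$ for all $f\in\cE(Z,B)$.
\end{lemma}

\begin{proof}
After composing with the retraction we may assume that $X$ is open in $\RR^\nu$. Choose compact sets $K_n\subseteq X\setminus F_n$ such that each compact subset of $X$ lies in $K_n$ for all large $n$.

Fix $n$. Choose $\delta>0$ and $\chi,\psi\in\cD(X\setminus F_n)$ with $\chi=1$ on $K_n+\overline\BB_\delta$ and $\psi=1$ on $S(\chi)$. For an integer $k_n$ to be specified put
$$E_ng:=\Theta_\chi g+\sum_{k\le k_n}D_k*((\psi-\chi_k)g),\qquad R'_nf:=R_nf-(E_nR_nf)|_X.$$
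These operators are admissible, and $R_n'=R_n$ on $\cE(Z,B)$. On $K_n$ we have $\psi=\chi_k=1$ and
$$R'_nf=\sum_{k>k_n}D_k*((\psi-\chi_k)R_nf).$$
By \eqref{offdiag}, this series extends $R'_nf$ holomorphically to the points $x+iy$ such that
\begin{equation}\label{region}
x+\overline\BB_t\subseteq\operatorname{int}K_n\quad\text{and}\quad|y|<\frac{t^2}{4\nu+4}\qquad\text{for some }t\in[1/n,1].
\end{equation}
There it is bounded by $\varepsilon_n\sup_{\supp\psi}|R_nf|$, and we can make $\varepsilon_n$ as small as we wish by enlarging $k_n$.

Fix $\varphi\in\cD(Z)$ equal to $1$ on $B$, independently of $n$, and let $L:=\supp\varphi$. Outside $F_n$ we have $R_nf=R_n(\varphi f)$ for every $f\in\cE(Z)$. So \eqref{holder} gives
$$\sup_{\supp\psi}|R_nf|\le C_{n,\gamma}|f|_{\gamma,L},\qquad0<\gamma\le1,$$
where we may take $C_{n,\gamma}$ nonincreasing in $\gamma$. Choose $k_n$ such that $\varepsilon_nC_{n,1/n}\le2^{-n}$. Then $\sum_n\varepsilon_nC_{n,\gamma}<\infty$ for every $\gamma$.

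Let $K\subseteq X$ be compact. There are $t\in(0,1]$ and $n_0\ge1/t$ with $K+\overline\BB_{3t}\subseteq K_n$ for $n\ge n_0$. So for $n\ge n_0$ the regions \eqref{region} contain one fixed complex neighborhood of $K$. On it $\sum_{n\ge n_0}R'_nf$ converges uniformly and is bounded by $C_\gamma|f|_{\gamma,L}$, for every $\gamma$. Hence $R:=\sum_nR'_n$ is admissible.
\end{proof}

\section{Comparison of manifolds}\label{sec4}
In this section all manifolds have the same dimension $d$, and the empty manifold is allowed. We identify $\cE(X\sqcup Y)$ with $\cE(X)\oplus\cE(Y)$. We write $X\prec Y$ if there are admissible operators $T:\cE(X)\to\cE(Y)$ and $S:\cE(Y)\to\cE(X)$ with $ST=\id$. We write $X\simeq Y$ if $TS=\id$ can be achieved as well. Note that
\begin{equation}\label{absorb}
Z\prec Y\quad\text{and}\quad X\sqcup Z\simeq Z\qquad\Longrightarrow\qquad X\sqcup Y\simeq Y.
\end{equation}
Indeed, let $T,S$ realize $Z\prec Y$ and let $\Psi$ realize $X\sqcup Z\simeq Z$. Then the operator $(f,g)\mapsto T\Psi(f,Sg)+g-TSg$ is admissible. Its inverse $g\mapsto(\id\oplus T)\Psi^{-1}Sg+(0,g-TSg)$ is admissible too.

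\subsection{Complemented embeddings}
We begin with the torus. For real analytic functions on $\RR^d$, the complementedness in $(ii)$ below is known, cf. \cite{Langenbruch}.

\begin{lemma}\label{torus}
Let $X\ne\emptyset$ be a manifold of dimension $d\ge1$.
\begin{itemize}
\item[$(i)$] $\TT^d\sqcup\TT^d\simeq\TT^d$.
\item[$(ii)$] $\TT^d\prec X$ and $\TT^d\sqcup X\simeq X$.
\item[$(iii)$] For open $V\Subset X$, the restriction $\cE(X)\to\cE(V)$ is a composite of admissible operators $\cE(X)\to\cE(\TT^d)\to\cE(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Use $(f,g)\mapsto f(2x_1,x_2,\dots,x_d)+e^{ix_1}g(2x_1,x_2,\dots,x_d)$. Its inverse is locally a sum of analytic substitutions with analytic coefficients.

$(ii)$ Take a linear map $\RR^\nu\to\RR^d$ whose restriction to $X$ is a local diffeomorphism at some point. Multiply it by a large constant and project to $\TT^d$. We obtain an analytic map $\zeta:X\to\TT^d$ which has analytic sections $s_j$ over the members $O_j$ of a finite open cover of $\TT^d$. Let $G_j$ be given by Lemma \ref{gluing}$(i)$ with $K=\TT^d$. Then $g\mapsto\sum_jG_j(g\circ s_j)$ is an admissible left inverse of $f\mapsto f\circ\zeta$. The second assertion follows from $(i)$ and \eqref{absorb}.

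$(iii)$ Cover $\overline V$ by finitely many sets $O_j=\kappa_j((-1,1)^d)$, where the $\kappa_j$ are analytic parametrizations defined near $[-1,1]^d$. Let $\cos$ and $\arccos$ act coordinatewise. By Lemma \ref{gluing}$(i)$, the restriction is the composite of
$$f\mapsto(f\circ\kappa_j\circ\cos)_j\qquad\text{and}\qquad(g_j)_j\mapsto\sum_jG_j(g_j\circ\arccos\circ\,\kappa_j^{-1})|_V.$$
So it factors through finitely many copies of $\cE(\TT^d)$, and $(i)$ applies.
\end{proof}

\begin{proposition}\label{retract}
Let $d\ge2$ and let $X,Y$ have finitely many components. If $Y$ is non-compact, then $X\prec Y$.
\end{proposition}

\begin{proof}
Choose analytic parametrizations $\kappa_n:\BB_4\to X$ whose images form a locally finite family and such that the sets $\kappa_n(\BB_1)$ cover $X$. Since $Y$ is non-compact, there are analytic parametrizations $\lambda_n:\BB_4\to Y$ whose images are disjoint and form a locally finite family. Put
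$$\tau_n:=\lambda_n\circ\kappa_n^{-1}:\kappa_n(\BB_3)\to\lambda_n(\BB_3),\qquad Y^0:=Y\setminus\bigcup_n\lambda_n(\overline\BB_1).$$
As $d\ge2$, a path in $Y$ with endpoints in $Y^0$ can be diverted around the removed balls. So $Y^0$ has finitely many components. Fix a base $B$ of $X$ and a base $B'$ of $Y^0$. Then $B'$ is also a base of $Y$. We use the following admissible operators.
\begin{itemize}
\item[$(a)$] The operators $A_n$ of Theorem \ref{partition} for $X$, $B$ and the cover $(\kappa_n(\BB_1))_n$.

\item[$(b)$] Operators $E_n:\cE(\kappa_n(\BB_3))\to\cE(X)$ and $E'_n:\cE(\lambda_n(\BB_3))\to\cE(Y)$ which extend by zero the functions supported in $\kappa_n(\overline\BB_2)$ and $\lambda_n(\overline\BB_2)$, respectively. They exist by Lemma \ref{gluing}$(ii)$.

\item[$(c)$] Operators $P_n:\cE(Y^0)\to\cE(Y)$ with $P_ng=g$ on $\lambda_n(\overline\BB_3\setminus\BB_2)$ for all $g\in\cE(Y^0,B')$. They exist by Proposition \ref{sliding}, applied with $Z=O=Y^0$ and $R=\id$.
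\end{itemize}
For $f\in\cE(X)$ and $g\in\cE(Y)$ define
$$T_nf:=E'_n\big((A_nf)\circ\tau_n^{-1}\big),\qquad S_ng:=E_n\big((g-P_n(g|_{Y^0}))\circ\tau_n\big).$$
If $f\in\cE(X,B)$, then $\supp T_nf\subseteq\lambda_n(\overline\BB_1)$. If $g\in\cE(Y,B')$, then $\supp S_ng\subseteq\kappa_n(\overline\BB_2)$ by $(c)$. Lemma \ref{summation} therefore gives admissible operators $T$ and $S$ with $T=\sum_nT_n$ on $\cE(X,B)$ and $S=\sum_nS_n$ on $\cE(Y,B')$.

Let $f\in\cE(X,B)$ and $g:=Tf$. Then $g$ vanishes on $Y^0$. So $g\in\cE(Y,B')$ and $P_n(g|_{Y^0})=0$. Moreover $g\circ\tau_n=A_nf$ on $\kappa_n(\BB_3)$. Hence $S_ng=A_nf$, and $STf=\sum_nA_nf=f$.

Thus $\id-ST$ annihilates all functions which vanish on the compact set $\overline B$. By Lemma \ref{permanence}$(i)$ and Lemma \ref{torus}$(iii)$ we can write $\id-ST=S'T'$ with admissible $T':\cE(X)\to\cE(\TT^d)$ and $S':\cE(\TT^d)\to\cE(X)$. This means that $X\prec\TT^d\sqcup Y$, and $\TT^d\sqcup Y\simeq Y$ by Lemma \ref{torus}$(ii)$.
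\end{proof}

\subsection{Connected sums}
It remains to pass from $X\prec Y\prec X$ to $X\simeq Y$. The usual decomposition method of Pe{\l}czy\'nski uses countable powers. These are of no use for quasianalytic classes, because they have no continuous norm. We replace them by infinite connected sums, as in Mazur's swindle \cite{Mazur}.

\begin{lemma}\label{MV}
Let $t:X\to\RR$ be continuous and let $K:=\{3/4\le t\le3/2\}$ be compact. Put $X_1:=\{t<2\}$ and $X_2:=\{t>1/2\}$. Then $X_1\sqcup X_2\simeq X\sqcup(X_1\cap X_2)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{gluing}$(i)$ to $K$ with $O_1:=\{3/4<t<2\}$ and $O_2:=\{1/2<t<3/2\}$. Then $G_1$ is admissible into $\cE(\{t<3/2\})$ and $G_2$ is admissible into $\cE(\{t>3/4\})$. For $g\in\cE(X_1\cap X_2)$ we have $G_1g+G_2g=g$ on $K$. So the formulas
$$Q_1g:=\begin{cases}G_1g&\text{on }\{t<3/2\},\\g-G_2g&\text{on }O_1,\end{cases}\qquad Q_2g:=\begin{cases}G_2g&\text{on }\{t>3/4\},\\g-G_1g&\text{on }O_2\end{cases}$$
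define admissible operators $Q_j:\cE(X_1\cap X_2)\to\cE(X_j)$ with $Q_1g+Q_2g=g$ on $X_1\cap X_2$. The required isomorphism is
$$(f,g)\mapsto(f_1,f_2):=(f|_{X_1}+Q_1g,\;f|_{X_2}-Q_2g).$$
Its inverse is given by $g=f_1-f_2$, together with $f=f_1-Q_1g$ on $X_1$ and $f=f_2+Q_2g$ on $X_2$.
\end{proof}

\begin{theorem}\label{equivalent}
Let $d\ge2$. If $X$ and $Y$ are non-compact and have finitely many components, then $X\simeq Y$.
\end{theorem}

\begin{proof}
The $\simeq$-classes of $d$-dimensional manifolds with finitely many components form a commutative monoid under $\sqcup$. Let $[Z]$ be the image of $Z$ in its Grothendieck group. So $[Z]=0$ means that $Z\sqcup Z'\simeq Z'$ for some $Z'$ with finitely many components. We claim that $[Z]=0$ for all $Z$.

It suffices to treat connected $Z\neq\emptyset$. Choose analytic parametrizations $\kappa^\pm:\BB_3\to Z$ with disjoint images, and let $A:=\{x\in\RR^d:1/2<|x|<2\}$. Take copies $Z_0,Z_1,\dots$ of $Z$. Remove $\kappa^+(\overline\BB_{1/2})$ from all of them, and $\kappa^-(\overline\BB_{1/2})$ from all except $Z_0$. For $x\in A$ identify $\kappa^+(x)\in Z_n$ with $\kappa^-(x/|x|^2)\in Z_{n+1}$. The result is a connected analytic manifold $W$, the infinite connected sum.

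Put $Z^\circ:=Z\setminus\kappa^+(\overline\BB_{1/2})$. Let $W^\circ$ be obtained from $W$ by removing the ball $\kappa^-(\overline\BB_{1/2})$ of $Z_0$. By shifting indices, $W^\circ$ is analytically diffeomorphic to the part of $W$ coming from $Z_1,Z_2,\dots$. So, up to analytic diffeomorphisms, we have open covers
$$Z=Z^\circ\cup\BB_2,\qquad W=W^\circ\cup\BB_2,\qquad W=W^\circ\cup Z^\circ.$$
In each of them the two sets meet in a copy of $A$. Lemma \ref{MV} applies with $t=|x|$ on $A$, extended by $1/2$ and $2$ on the two sides. We obtain
$$[Z]+[A]=[Z^\circ]+[\BB_2],\qquad[W^\circ]+[\BB_2]=[W]+[A]=[W^\circ]+[Z^\circ].$$
Hence $[Z]=2[\BB_2]-[A]$, which does not depend on $Z$. For $Z=\TT^d$ this element is $0$, by Lemma \ref{torus}$(i)$. The claim follows.

In particular $X\sqcup Z'\simeq Z'$ for some $Z'$ with finitely many components. Proposition \ref{retract} gives $Z'\prec Y$, so $X\sqcup Y\simeq Y$ by \eqref{absorb}. By symmetry $X\sqcup Y\simeq X$.
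\end{proof}

\section{The classification of ultradifferentiable classes}\label{sec5}
\subsection{Dependence on the manifold}
We can now answer $(*)$.

\begin{theorem}\label{mainA}
Let $X$ and $Y$ be non-compact real analytic manifolds of the same dimension $d$ with finitely many components. If $d=1$, assume that they are connected. Then there is a topological isomorphism $T:\cE(X)\to\cE(Y)$ which restricts to topological isomorphisms
$$\cA(X)\to\cA(Y)\qquad\text{and}\qquad\cE_{[\cM]}(X)\to\cE_{[\cM]}(Y)$$
for every weight matrix $\cM$ with $(\cM_{[\mathcal C^\omega]})$ and $(\cM_{[\mathrm{dc}]})$.
\end{theorem}

\begin{proof}
We have $X\simeq Y$. For $d\ge2$ this is Theorem \ref{equivalent}, and for $d=1$ both manifolds are analytically diffeomorphic to $\RR$. Apply Proposition \ref{extrapolation} to the resulting operator and to its inverse.
\end{proof}

\begin{corollary}\label{opensets}
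Let $d\ge2$, let $U\subseteq\RR^d$ be non-empty and open, and let $\cM$ have $(\cM_{[\mathcal C^\omega]})$ and $(\cM_{[\mathrm{dc}]})$. Then $\cE_{[\cM]}(U)$ is isomorphic to $\cE_{[\cM]}(\RR^d)$ if $U$ has finitely many components, and to $\cE_{[\cM]}(\RR^d)^{\NN}$ otherwise. For a quasianalytic class these two spaces are not isomorphic.
\end{corollary}

\begin{proof}
The space over $U$ is the product of the spaces over its components, so Theorem \ref{mainA} applies. For a quasianalytic class, $f\mapsto\sup_{\BB_1}|f|$ is a continuous norm on $\cE_{[\cM]}(\RR^d)$. An infinite product of non-zero spaces has no continuous norm.
\end{proof}

\subsection{Dependence on the weight}
From now on $\cM$ and $\cN$ both satisfy $(\cM_{[\mathcal C^\omega]})$ and $(\cM_{[\mathrm{mg}]})$.

We first recall the sequence space representation on the torus. Let $f$ be periodic with $|\partial^\alpha f|\le h^{|\alpha|}M_{|\alpha|}$. Integration by parts bounds its Fourier coefficient at $m\in\ZZ^d\setminus\{0\}$ by $\exp(-\omega_M(\max_j|m_j|/h))$. Conversely, by \eqref{recover} such bounds give $|\partial^\alpha f|\le Ch^{|\alpha|}M_{|\alpha|+d+1}$, and the shift is absorbed by $(\cM_{[\mathrm{dc}]})$. Enumerate $\ZZ^d$ by increasing norm. Then $\cE_{[\cM]}(\TT^d)$ becomes the inductive (Roumieu) or projective (Beurling) limit of the Banach sequence spaces with norms
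\begin{equation}\label{seq}
\|u\|_w:=\sup_{n\ge1}|u_n|e^{w(n)},\qquad w(n)=\omega_{M^a}(n^{1/d}/h),\quad a,h>0.
\end{equation}
We have $d\,\omega_M(t^{1/d})=\omega_{(M_j^d)_j}(t)$, and by \eqref{mgomega} the factor $d$ does not change the limit. So we may use instead the weights
\begin{equation}\label{seq2}
w(n)=\omega_M(n/h),\qquad M\in\cM^{\langle d\rangle},\;h>0.
\end{equation}
In particular $\cM^{\langle d\rangle}[\approx]\cN^{\langle e\rangle}$ implies $\cE_{[\cM]}(\TT^d)\cong\cE_{[\cN]}(\TT^e)$.

The next proof uses the counting argument behind the diametral dimension.

\begin{proposition}\label{rigidity}
Let $X$ and $Y$ be non-empty manifolds of dimensions $d$ and $e$. If $\cE_{[\cM]}(X)\cong\cE_{[\cN]}(Y)$, then $\cM^{\langle d\rangle}[\approx]\cN^{\langle e\rangle}$.
\end{proposition}

\begin{proof}
Regard $\Lambda:=\cE_{[\cM]}(\TT^d)$ and $\Lambda':=\cE_{[\cN]}(\TT^e)$ as sequence spaces. Denote the weights \eqref{seq2} of $\Lambda$ by $w$ and those of $\Lambda'$ by $v,v'$.

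By Lemma \ref{torus}$(ii)$ and the hypothesis, there is a topological embedding $J:\Lambda\to\cE_{[\cN]}(Y)$. So for some open $V\Subset Y$ the continuous norm $\|u\|_\infty=\sup_n|u_n|$ is dominated by a continuous seminorm of $(Ju)|_V\in\cE_{[\cN]}(V)$. By Lemma \ref{torus}$(iii)$ there are a continuous linear map $\Gamma:\Lambda\to\Lambda'$ and a continuous seminorm $q$ on $\Lambda'$ such that $\|u\|_\infty\le q(\Gamma u)$.

We now choose weights such that
\begin{equation}\label{choice}
q\le C\|\cdot\|_{v'},\qquad2v'\le v+C,\qquad\|\Gamma u\|_v\le C\|u\|_w.
\end{equation}

{\itshape The Roumieu case.} Let $w$ be given. Grothendieck's factorization theorem provides $v$, and \eqref{mgomega} provides $v'$. The first inequality holds for every $v'$.

{\itshape The Beurling case.} Let $v'$ be given. After enlarging it we have the first inequality. Then \eqref{mgomega} provides $v$, and the continuity of $\Gamma$ provides $w$.

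For each $n\ge1$ there is $u\neq0$, supported in $\{1,\dots,n\}$, such that the first $n-1$ coordinates of $\Gamma u$ vanish. The weights are nondecreasing, so \eqref{choice} gives
$$\|u\|_\infty\le C\|\Gamma u\|_{v'}\le C\exp(-v'(n))\|\Gamma u\|_v\le C\exp(w(n)-v'(n))\|u\|_\infty.$$
Thus $v'\le w+C$. Let $M\in\cM^{\langle d\rangle}$ and $N\in\cN^{\langle e\rangle}$ be the sequences defining $w$ and $v'$. By monotonicity, $\omega_N(t)\le\omega_M(Ct)+C$ for all $t>0$, and so $M\preceq N$ by \eqref{recover}. In view of the order of our choices, this says that $\cM^{\langle d\rangle}[\preceq]\cN^{\langle e\rangle}$. The reverse relation follows by symmetry.
\end{proof}

Combining this with Theorem \ref{mainA}, we arrive at the answer to $(**)$.

\begin{theorem}\label{mainB}
Let $\cM$ and $\cN$ be weight matrices with $(\cM_{[\mathcal C^\omega]})$ and $(\cM_{[\mathrm{mg}]})$. Let $X$ and $Y$ be non-compact real analytic manifolds of dimensions $d$ and $e$, each with finitely many components, and connected if its dimension is one. Then the following are equivalent:
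\begin{itemize}
\item[$(i)$] $\cE_{[\cM]}(X)\cong\cE_{[\cN]}(Y)$.

\item[$(ii)$] One of the following holds:
\begin{itemize}
\item[$(a)$] both classes are quasianalytic, $d=e$ and $\cM[\approx]\cN$;
\item[$(b)$] neither class is quasianalytic and $\cM^{\langle d\rangle}[\approx]\cN^{\langle e\rangle}$.
\end{itemize}
\end{itemize}
In particular \eqref{introB} holds if $d=e$.
\end{theorem}

\begin{proof}
For a non-quasianalytic class we have
\begin{equation}\label{VV}
\cE_{[\cM]}(X)\cong\cE_{[\cM]}(\TT^d)^{\NN}.
\end{equation}
We recall the argument of \cite{Valdivia} and \cite{Vogt}. Write $E$ and $F$ for the two sides, and note that $F=\cE_{[\cM]}(\TT^d\times\NN)$. For any two non-compact manifolds of dimension $d$, take $\kappa_n$ and $\tau_n$ as in the proof of Proposition \ref{retract}. Within the class, take a partition of unity $(\varphi_n)_n$ subordinate to $(\kappa_n(\BB_1))_n$, and cut-off functions $\psi_n$ supported in $\kappa_n(\BB_2)$ and equal to $1$ on $\kappa_n(\BB_1)$. Then $g\mapsto\sum_n\psi_n\cdot(g\circ\tau_n)$ is a continuous left inverse of $f\mapsto\sum_n(\varphi_nf)\circ\tau_n^{-1}$. So $F\cong E\times G$ and $E\cong F\times G'$ for suitable $G,G'$. Since $F\cong F^{\NN}\cong F\times F$, we get
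$$F\cong E^{\NN}\times G^{\NN}\cong E\times F\cong F\times F\times G'\cong E.$$

$(i)\Rightarrow(ii)$ For a quasianalytic class, the supremum over a base is a continuous norm. For a non-quasianalytic class there is no continuous norm, by \eqref{VV}. So either both classes are quasianalytic or neither is. Proposition \ref{rigidity} gives $\cM^{\langle d\rangle}[\approx]\cN^{\langle e\rangle}$.

Suppose that $d<e$. Since $\cN$ has $(\cM_{[\mathcal C^\omega]})$, we get $(j!^{e/d})_j\preceq M^a$ for some $a$ in the Roumieu case and for all $a$ in the Beurling case. Then $\cE_{[\cM]}$ contains the Gevrey classes of order $s\in(1,e/d)$ and is not quasianalytic. The case $e<d$ is symmetric. So in the quasianalytic case $d=e$, and hence $\cM[\approx]\cN$.

$(ii)\Rightarrow(i)$ In case $(a)$ the classes coincide and Theorem \ref{mainA} applies. In case $(b)$ use \eqref{seq2} and \eqref{VV}.
\end{proof}

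\subsection{The classical cases}
For real analytic functions we obtain the classification over all connected manifolds.

\begin{corollary}\label{analytic}
Let $X$ and $Y$ be non-empty connected real analytic manifolds. Then $\cA(X)\cong\cA(Y)$ if and only if $\dim X=\dim Y$ and $X,Y$ are both compact or both non-compact.
\end{corollary}

\begin{proof}
The dimension is an invariant by Proposition \ref{rigidity}, and the non-compact case is Theorem \ref{mainA}.

Let $X$ be compact of dimension $d$. By \cite{Seeley} and Weyl's law, expansion in the Laplace eigenfunctions of an analytic metric identifies $\cA(X)$ with the space of sequences which are $O(\exp(-\varepsilon n^{1/d}))$ for some $\varepsilon>0$. This space depends only on $d$ and is a countable union of bounded sets.

For non-compact $X$ the space $\cA(X)$ is not such a union. Indeed, with respect to a closed embedding, entire functions of $|x|^2$ grow arbitrarily fast along any sequence in $X$ tending to infinity.
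\end{proof}

Next we specialize Theorem \ref{mainB} to single weights. Let $X$ and $Y$ be as in that theorem.

\begin{itemize}
\item[$(a)$] Let $\omega$ be a Braun--Meise--Taylor weight, that is, an element of the set $\mathcal W$ of \cite[Sect. 2.4]{JSS}. Assume that $\omega(t)=O(t)$ in the Roumieu case and $\omega(t)=o(t)$ in the Beurling case. Its associated matrix $\Omega$ is given by $W^a_j=\sup_{t\ge1}t^j\exp(-\omega(t)/a)$, and so it has $(\cM_{[\mathcal C^\omega]})$. By \cite[Sect. 5]{RS}, $\Omega$ has $(\cM_{[\mathrm{mg}]})$ and $\cE_{[\Omega]}=\cE_{[\omega]}$ as locally convex spaces. Moreover, two associated matrices are related by $[\approx]$ if and only if the weights have the same order of growth.

Now $\Omega^{\langle d\rangle}$ is the matrix associated with $d\,\omega(t^{1/d})$. So for two such weights $\omega,\sigma$ we have $\cE_{[\omega]}(X)\cong\cE_{[\sigma]}(Y)$ if and only if
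$$\omega(t^{1/d})\asymp\sigma(t^{1/e})\quad\text{as }t\to\infty$$
and both classes or neither are quasianalytic.

\item[$(b)$] Let $M\in\mathcal{LC}$ be such that $\{M\}$ has $(\cM_{[\mathcal C^\omega]})$ and $(\cM_{[\mathrm{mg}]})$, and let $d=e$. For $\omega$ as in $(a)$, we have $\cE_{[M]}(X)\cong\cE_{[\omega]}(Y)$ if and only if $\cE_{[M]}=\cE_{[\omega]}$. By \cite{BMM}, see also \cite[Thm. 5.4]{JSS}, such a weight exists if and only if $\omega_M(2t)=O(\omega_M(t))$. In the notation of \cite{JSS} this means $\alpha(\omega_M)<\infty$. So for these sequences the finiteness of the index can be read off from the locally convex space alone.
\end{itemize}

We end with two comments on the hypotheses.

\begin{remark}\label{limits}
\leavevmode
\begin{itemize}
\item[$(i)$] In Theorem \ref{mainB}, moderate growth cannot be weakened to derivation closedness. Let $M_j=q^{j^2}$ with $q>1$. Then $\omega_M(t)=(\log t)^2/(4\log q)+O(1)$ for $t\ge1$. Multiplication by $\exp(\omega_M(n^{1/d}))$ turns the norms \eqref{seq} into norms equivalent to $\sup_n|u_n|n^r$, $r\in\RR$. The proofs of \eqref{seq} and \eqref{VV} do not use moderate growth. Hence the isomorphism type of $\cE_{[M]}(X)$ does not depend on $q$, although the classes are distinct.

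\item[$(ii)$] The hypothesis $d\ge2$ is needed in the proof of Proposition \ref{retract}, where $Y^0$ must have finitely many components. We do not know whether $\cA(\RR)\cong\cA(\RR)\times\cA(\RR)$.
\end{itemize}
\end{remark}

\end{document}
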